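\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}\newcommand{\A}{\mathbb{A}}\newcommand{\G}{\mathbb{G}}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\DM}{\mathrm{DM}}\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Th}{\mathrm{Th}}\newcommand{\RRe}{\mathrm{Re}}\newcommand{\et}{\mathrm{et}}
\newcommand{\triv}{\mathrm{triv}}\newcommand{\ul}{\underline}\newcommand{\MA}{\mathbf{M}\ul{A}}
\newcommand{\EE}{\mathbf{E}}\newcommand{\Et}{\widetilde{\mathrm{E}}}\newcommand{\sE}{\mathsf{E}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\map}{map}
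\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[The exact Beilinson--Lichtenbaum range]{The exact Beilinson--Lichtenbaum range\\ for Bredon motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, 19E15, 55P91, 12G05}
\keywords{Bredon motivic cohomology, Beilinson--Lichtenbaum conjecture, Betti realization}

\begin{abstract}
For every finite group $G$ we determine the exact range of bidegrees in which the Bredon motivic cohomology of smooth complex $G$-varieties, with finite coefficients, agrees with topological Bredon cohomology. We do the same, with an \'etale version of Bredon cohomology as target, over every perfect field in which the orders of the group and of the coefficients are invertible.
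\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Beilinson--Lichtenbaum conjecture, now a theorem through the work of Voevodsky, Rost and Suslin--Voevodsky \cite{Voe2,SV}, describes motivic cohomology with finite coefficients in low degrees. If $X$ is smooth over a field in which $n$ is invertible, then
\begin{equation}\label{eq:BL}
H^{j,w}(X,\Z/n)\to H^j_{\et}(X,\mu_n^{\otimes w})
\end{equation}
is bijective for $j\le w$ and injective for $j=w+1$. Over $\C$ the target is the singular cohomology of $X(\C)$.

Heller, Voineagu and {\O}stv{\ae}r introduced Bredon motivic cohomology for varieties with an action of a finite group $G$ \cite{HVO1}. In \cite{HVO2} they constructed a representing spectrum $\MA$ and showed that its Betti realization represents Bredon cohomology with constant coefficients. For a virtual real representation $V$ and a virtual complex representation $W$, this gives a map
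\begin{equation}\label{eq:comp}
H^{V,W}_G(X,\ul A):=[X_+,S^{V-W_\R}\wedge T^W\wedge\MA]\longrightarrow H^V_G(X(\C),\ul A).
\end{equation}
Here $S^{(-)}$ is a topological representation sphere and $T^W$ is a motivic Thom space. Their main theorem treats $G=C_2$, $V=a+p\sigma$, $W=b+q\sigma$ and finite $A$. It says that \eqref{eq:comp} is bijective if $a+p\le b+q$ and $a\le\min\{b,b-q\}$, and injective one degree further. They also predicted an \'etale comparison over other fields. Later work computes the $C_2$-equivariant theory of the ground field \cite{Voi,HVO3,DV}. We know of no earlier comparison theorem for larger groups, and of no improvement of this range for general $X$.

We give necessary and sufficient conditions, for all finite groups and all bidegrees. Say that \emph{the comparison holds in bidegree $(V,W)$} if, for every smooth $G$-variety $X$, the map \eqref{eq:comp} in bidegree $(V+j,W)$ is bijective for $j\le0$ and injective for $j=1$.

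The answer involves three invariants of a finite $\ell$-group $H$ and a normal subgroup $K$. Let $k$ be the ground field. Let $K^*=\Hom(K,\mu_\ell)^H$ be the $\F_\ell$-vector space of $H$-invariant characters, and let $U\subseteq K^*$ consist of those that extend to homomorphisms $H\to k(\mu_\ell)^\times$. Put
\[
r=\dim K^*,\qquad d=\dim U,\qquad h=\dim\Hom(H/K,\Z/\ell).
\]
For $k=\C$, the number $d$ is the minimal number of generators of the image of $K$ in $H/[H,H]$. For $w\in\Z$ define $e(K,H;w)$ by the following table.
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
 & w\ge3 & w=2 & w=1 & w=0 & w<0\\ \hline
K=H=1 & 0&0&0&0&-w-1\\
K=H\ne1 & r&r&r&r&r-w\\
1=K\ne H & 0&0&0&h-1&\infty\\
1\ne K\ne H,\ d=0 & 0&0&r-1&\infty&\infty\\
1\ne K\ne H,\ d>0 & d&\max\{d,r-1\}&r+h-1&\infty&\infty
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $k=\C$, let $G$ be a finite group and let $A$ be a finite abelian group. The comparison holds in bidegree $(V,W)$ if and only if
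\[
\dim_\R V^H-2\dim_\C W^H+\dim_\C W^K\le e(K,H;\dim_\C W^K)
\]
for every prime $\ell$ dividing $|A|$ and every pair $K\trianglelefteq H$ of $\ell$-subgroups of $G$.
\end{theorem}

One always has $e\ge d$, with equality for $w\ge3$. Hence the simpler inequalities with $d$ on the right are always sufficient, and they are necessary once all $\dim W^K$ are at least $3$. Already for $C_2$ the range is larger than that of \cite{HVO2}.

\begin{corollary}\label{cor:C2}
Let $G=C_2$ and let $|A|$ be even. The comparison holds in bidegree $(a+p\sigma,b+q\sigma)$ if and only if all of the following hold:
\begin{enumerate}
\item[(i)] $a+p\le\max\{b+q,-1\}$;
\item[(ii)] $a\le\max\{b,0\}+1$;
\item[(iii)] $a\le b-q$ or $b+q<0$.
\end{enumerate}
If $A\neq0$ has odd order, then \textup{(i)} alone is necessary and sufficient.
\end{corollary}

Theorem \ref{thm:main} is a special case of Theorem \ref{thm:etale}, which gives the exact range for the comparison with \'etale Bredon cohomology over any perfect field in which $|G||A|$ is invertible. In particular we obtain the \'etale comparison predicted in \cite{HVO2}. Exactness always refers to the class of all smooth varieties. For a particular variety the range can be larger.

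As in \cite{HVO2}, the proof rests on \eqref{eq:BL} and on isotropy separation. The equivariant cancellation theorem used there is not available for general $G$. We use instead Bachmann's motivic Guillou--May theorem \cite{Bac}, together with the reduction to varieties with a single orbit type from Gepner--Heller \cite{GH} and \cite{Bac}. This reduces the problem to one family of test objects for each pair $K\trianglelefteq H$. We bound their cohomology by adding one character of $K$ at a time, as in deletion and restriction for hyperplane arrangements. Hausmann and Schwede \cite{HS} use an induction of this kind for the Bredon homology of elementary abelian $2$-groups, first computed by Holler and Kriz \cite{HK}. To show that the bounds are attained, we construct a nonzero Galois cohomology class divisible by every nonzero member of a given finite group of Brauer classes. The construction uses generic splitting varieties and Merkurjev's results on the Rost invariant \cite{GMS}.

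Section \ref{s:back} collects background, and Section \ref{s:bredon} defines the motivic and \'etale theories. Section \ref{s:iso} makes the reduction to test objects. Sections \ref{s:van} and \ref{s:non} prove vanishing and nonvanishing results for them. The comparison theorems are deduced in Sections \ref{s:et} and \ref{s:C}.

\subsection*{Notation and Conventions}
The field $k$ is perfect, and $|G||A|$ is invertible in $k$. Varieties are separated and of finite type, and need not be connected. Stabilizers are those of geometric points. We write $|V|$ for the dimension of a virtual representation over its field of definition, and $\rho$ for the regular representation. We omit $\Sigma^\infty$. A cohomology class \emph{dies} on a variety if its pullback there is zero.

\section{Background}\label{s:back}

\subsection{Motivic $G$-spectra}
Let $\SH_G(k)$ be the stable $\infty$-category of motivic $G$-spectra \cite[Appendix A]{HVO2}, \cite{Hoy}. The Thom spaces $T^W$ of representations over $k$ are invertible in it, and $T$ denotes that of the trivial line. We use homotopy purity and the self-duality of the orbits $G/H_+$ \cite{Hoy}, as well as the following result.

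\begin{theorem}[{Bachmann \cite[Theorem 1.1, Proposition 1.3]{Bac}}]\label{thm:Bac}
The symmetric monoidal $\infty$-category $\SH_G(k)$ is obtained from motivic $G$-spaces with finite \'etale transfers by inverting $T$. It is generated under colimits by the objects $\Sigma^{j,w}X_+$, with $j,w\in\Z$ and $X$ a smooth $G$-variety.
\end{theorem}

Finite $G$-sets are smooth $G$-varieties, so every $G$-space defines a motivic $G$-space. In particular a real representation $\alpha$ defines a sphere $S^\alpha$.

\begin{lemma}
The sphere $S^\alpha$ is invertible in $\SH_G(k)$.
\end{lemma}
\begin{proof}
It is a finite $G$-complex, hence dualizable. Let $\mathcal P$ be the family of proper subgroups. By induction on $|G|$, the evaluation $DS^\alpha\wedge S^\alpha\to S^0$ is an equivalence after smashing with $G/H_+$ for $H\in\mathcal P$, hence after smashing with $\mathrm E\mathcal P_+$. The cofiber of $S^{\alpha^G}\to S^\alpha$ and its dual are built from such orbits. After smashing with $\Et\mathcal P$, the evaluation is therefore that of the ordinary sphere $S^{\alpha^G}$.
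\end{proof}

\subsection{Gerbes}
Let $K\trianglelefteq G$. A \emph{$K$-gerbe} is a smooth quasi-projective $G$-variety on which $K$ acts trivially and $G/K$ acts freely. A \emph{gerbe} is a finite disjoint union of varieties $G\times^HY$, where $Y$ is a $K$-gerbe for $H$ and $K\trianglelefteq H\le G$. The quotient of a gerbe by $G$ is smooth. The next lemma is a version of the generation by gerbes in \cite{GH,Bac}.

\begin{lemma}\label{lem:dev}
Let $\mathcal F$ be a family of subgroups. Let $\mathcal N$ be a class of motivic $G$-spectra, or of $S^1$-spectra of motivic $G$-spaces, closed under colimits and extensions. If $\mathcal N$ contains $X_+$ for all gerbes with stabilizers in $\mathcal F$, then it does so for all smooth $G$-varieties with stabilizers in $\mathcal F$.
\end{lemma}
\begin{proof}
Smooth $G$-varieties are Nisnevich locally affine \cite[\S2.1]{HVO2}, so we may assume that $X$ is quasi-projective. We induct on $\mathcal F$. Let $K$ be maximal in $\mathcal F$, and let $Z=G\cdot X^K$. This is a gerbe, closed in $X$. Let $\cV$ be its normal bundle. The stabilizers of $X\setminus Z$ and of $\cV\setminus0$ lie in $\mathcal F$ and are not conjugate to $K$, so both varieties belong to $\mathcal N$. Now use the cofiber sequences
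\[
(\cV\setminus0)_+\to Z_+\to\Th(\cV),\qquad (X\setminus Z)_+\to X_+\to\Th(\cV).\qedhere
\]
\end{proof}

For an equivariant vector bundle $\cV$ on $Z$, put $\EE(\cV)=\colim_m(\cV^{\oplus m}\setminus0)$. The cofiber of $\EE(\cV)_+\to Z_+$ is $\Th(\infty\cV)=\colim_m\Th(\cV^{\oplus m})$.

\begin{lemma}\label{lem:loc}
Let $Z$ be a gerbe whose stabilizers act trivially on the fibers of $\cV$. Then $\cV$ is equivariantly trivial on the members of a finite invariant open cover of $Z$. If $\cV$ has positive rank, then $\Th(\infty\cV)\simeq0$.
\end{lemma}
\begin{proof}
The bundle descends to $Z/G$, which proves the first claim. For a trivial bundle of positive rank the transition maps in $\Th(\infty\cV)$ are null. The second claim follows by Mayer--Vietoris.
\end{proof}

\subsection{The nonequivariant comparison}
Let $A^{\et}\in\DM(k)$ represent \'etale cohomology with coefficients in the Tate twists of $A$, and let $C_A$ be the cofiber of $A\to A^{\et}$. Write $C^{j,w}(B)$ for the cohomology represented by $C_{\Z/\ell}$. By \eqref{eq:BL}, a smooth variety $B$ has
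\begin{equation}\label{eq:bottom}
C^{j,w}(B)=0\quad(j\le w),\qquad C^{w+1,w}(B)=H^0(B,\cH^{w+1})\quad(w\ge-1).
\end{equation}
Here $\cH^n$ is the Zariski sheaf associated with $H^n_{\et}(-,\mu_\ell^{\otimes(n-1)})$. For connected $B$, the group $H^0(B,\cH^n)$ injects into the Galois cohomology of $k(B)$ \cite{BO}.

\section{Bredon motivic cohomology}\label{s:bredon}

In this section we compute Bredon motivic cohomology of gerbes in integer bidegrees and introduce its \'etale counterpart.

\subsection{Representability}
An equivariant correspondence from $X$ to $Y$ is an element of $\mathrm{Cor}_k(X,Y)^G$. Let $\mathrm H^{tr}_G$ be the motivic localization of the $\infty$-category of additive presheaves of spaces on smooth quasi-projective $G$-varieties and equivariant correspondences. Put $\DM_G(k)=\mathrm H^{tr}_G[T^{-1}]$.

A finite \'etale span defines a correspondence. Theorem \ref{thm:Bac} therefore gives a symmetric monoidal left adjoint $\SH_G(k)\to\DM_G(k)$. In particular $T^\rho$ is invertible in $\DM_G(k)$. Let $u$ be the right adjoint and set
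\[
R=u\circ\triv\colon\DM(k)\to\DM_G(k)\to\SH_G(k),
\]
where $\triv$ gives a variety the trivial action. The functor $R$ preserves colimits and Tate twists. Recall that $\MA$ is the spectrum with spaces $A_{tr,G}(T^{n\rho})$ \cite[Appendix A]{HVO2}.

\begin{proposition}\label{prop:gerbe}
There is an equivalence $R(A)\simeq\MA$. For a gerbe $X$ and $\mathsf F\in\DM(k)$, pullback along $X\to X/G$ is an equivalence
\[
\map(M(X/G),\mathsf F)\simeq\map(X_+,R\mathsf F).
\]
\end{proposition}
\begin{proof}
We first show that forgetting transfers commutes with the motivic localization $L_{mot}$. It preserves local objects, finite products and sifted colimits. By \cite[Lemma 2.10]{BH} it suffices to show that $\Z_{tr,G}$ takes the projections $X\times\A^1\to X$ and the augmented \v Cech nerves of Nisnevich covers to motivic equivalences of spaces. The former become $\A^1$-homotopy equivalences. The latter become stalkwise equivalences, as in \cite[\S4]{HVO1}. Indeed, over a point of the equivariant Nisnevich topology, the support of a correspondence is a disjoint union of henselian semilocal $G$-schemes with one closed orbit, and the cover splits equivariantly over such a scheme.

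Since $T^\rho$ is invertible and has $T$ as a smash factor, $\DM_G(k)$ is also the category of $\Omega_{T^\rho}$-spectra in $\mathrm H_G^{tr}$. On these $u$ forgets transfers levelwise. The object $\triv(A)$ is the spectrification of $(A_{tr,G}(T^{n\rho}))_n$. Forgetting transfers commutes with $L_{mot}$, loops and filtered colimits, hence with spectrification. Thus $R(A)\simeq\MA$.

For the second claim put $B=X/G$, and restrict presheaves along the functor $Y\mapsto Y\times_BX$ from $\Sm/B$ to smooth $G$-varieties. This restriction preserves Nisnevich sheaves and commutes with the $\A^1$-singular construction. It also preserves local equivalences, because the pullback of a henselization of $Y$ is the henselization of $Y\times_BX$ along an orbit. It therefore commutes with $L_{mot}$, as does restriction from $\Sm/k$ to $\Sm/B$.

If $Z$ has trivial action, Galois descent gives $\mathrm{Cor}_k(Y\times_BX,Z)^G=\mathrm{Cor}_k(Y,Z)$. Passing to sifted colimits and localizing, we obtain
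\[
(L_{mot}\triv F)(X)\simeq(L_{mot}F)(B)
\]
for every additive presheaf $F$ with transfers. The same holds for the gerbes $X\times(\mathbb P^1)^i$. The equivalence is therefore compatible with $\Omega_T$, and passes to the spectrifications of $T$-spectra.
\end{proof}

Consequently, the $R\mathsf F$-cohomology of the colimit of a diagram of gerbes is the $\mathsf F$-cohomology of the colimit of their quotients. We use this without further comment.

\subsection{\'Etale Bredon cohomology}
\begin{definition}
For a virtual real representation $\alpha$ and a virtual representation $W$ over $k$, put
\begin{align*}
H^\alpha_G(X,\ul A\{W\})&=[X_+,S^\alpha\wedge T^W\wedge\MA],\\
H^\alpha_{G,\et}(X,\ul A\{W\})&=[X_+,S^\alpha\wedge T^W\wedge R(A^{\et})].
\end{align*}
The map $A\to A^{\et}$ induces a comparison map from the first group to the second.
\end{definition}

In integer degrees, topological Bredon cohomology with constant coefficients is the cohomology of the orbit space. The \'etale theory has the same property, although the quotient may be singular.

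\begin{proposition}
For every smooth quasi-projective $G$-variety $X$ there is a natural isomorphism $[X_+,\Sigma^{j,w}R(A^{\et})]\cong H^j_{\et}(X/G,A(w))$.
\end{proposition}
\begin{proof}
Let $F$ be the motivic $S^1$-spectrum $R\Gamma_{\et}(-,A(w))$ on $\Sm/k$. Put
\[
F_1(X)=R\Gamma_{\et}(X/G,A(w)),\qquad F_2(X)=\map(X_+,R(A^{\et}(w))).
\]
Both are $\A^1$-invariant and Nisnevich excisive. For $F_1$, excision need only be checked on fixed point reflecting squares \cite[\S2.3]{GH}, and the quotients of these are Nisnevich squares. Both $F_i$ restrict to $F$ on varieties with trivial action, so there are maps $F^{\triv}\to F_i$. The restriction argument in the preceding proof, without transfers, gives $F^{\triv}(X)\simeq F(X/G)$ for gerbes. So both maps are equivalences on gerbes, and hence everywhere by Lemma \ref{lem:dev}.
\end{proof}

\section{Isotropy separation}\label{s:iso}

Fix a prime $\ell$ invertible in $k$ and put $k'=k(\mu_\ell)$. Let $H\le G$ be an $\ell$-subgroup. Given $\sE\in\SH_H(k')$, induce it to $G$ and regard it over $k$. Write $H^{j,w}(\sE)$, $H^{j,w}_{\et}(\sE)$ and $C^{j,w}(\sE)$ for its cohomology with coefficients in $R(\Z/\ell)$, $R((\Z/\ell)^{\et})$ and $R(C_{\Z/\ell})$. These groups fit into a long exact sequence. Put
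\[
\nu_w(\sE)=\inf\{j: C^{j,w}(\sE)\ne0\}.
\]
Lower bounds on $\nu_w$ are preserved by colimits and extensions. By \eqref{eq:bottom}, Proposition \ref{prop:gerbe} and Lemma \ref{lem:dev},
\begin{equation}\label{eq:space}
\nu_w(\sE)\ge w+1\quad\text{for every pointed motivic $H$-space $\sE$.}
\end{equation}

We separate isotropy in two ways. For $N\trianglelefteq H$, let $\mathrm E_N$ be the realization of the \v Cech nerve of $\coprod_JH/J$, where $J$ runs over the maximal subgroups of $H$ containing $N$. Let $\Et_N$ be the cofiber of $\mathrm E_{N+}\to S^0$. This is the topological space $\Et\mathcal P$ of the group $H/N$, and it is $S^0$ if $N=H$.

Now let $K\trianglelefteq H$. For $\psi\in K^*$, the group $K$ acts on $V_\psi=\mathrm{Ind}_K^H\psi$ by the scalar $\psi$. Put $V_K=\bigoplus_{\psi\ne0}V_\psi$ and $\Theta(Z)=Z_+\wedge T^{\infty V_K}$. Our test objects are $\Theta(X)\wedge\Et_K$, for $K$-gerbes $X$ over $k'$. Define
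\[
D(K,H;w)=\min_X\nu_w(\Theta(X)\wedge\Et_K).
\]

\begin{lemma}\label{lem:kill}
Let $Z$ be a smooth $H$-variety whose stabilizers lie in $K$. If $Z$ is a gerbe induced from a proper subgroup, or if $Z^K=\emptyset$, then $\Theta(Z)\wedge\Et_K\simeq0$.
\end{lemma}
\begin{proof}
In the first case $Z$ maps to $H/J$ for a maximal subgroup $J$, which is normal of index $\ell$. If $J\supseteq K$, then $Z_+\wedge\Et_K\simeq0$. Otherwise $J\cap K$ is the kernel of a nonzero $\psi\in K^*$ and contains all stabilizers of $Z$. Then $Z_+\wedge T^{\infty V_\psi}\simeq0$ by Lemma \ref{lem:loc}.

In the second case, Lemma \ref{lem:dev} and the first case reduce us to an $L$-gerbe with $L\trianglelefteq H$ and $L\subsetneq K$. Since $H$ is an $\ell$-group, some nonzero $\psi\in K^*$ is trivial on $L$. Lemma \ref{lem:loc} applies again.
\end{proof}

\begin{proposition}\label{prop:reduce}
The following are equivalent.
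\begin{enumerate}
\item[(a)] $[X_+,S^{\alpha+j}\wedge T^W\wedge R(C_{\Z/\ell})]=0$ for all $j\le0$ and all smooth $G$-varieties $X$ over $k$.
\item[(b)] $|\alpha^H|+2|W^K|<D(K,H;|W^K|)$ for all pairs $K\trianglelefteq H$ of $\ell$-subgroups of $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\mathsf S=S^{-\alpha}\wedge T^{-W}$, and let $G_\ell$ be a Sylow $\ell$-subgroup. In $\DM_G(k)$, transfer and projection for $G/G_\ell\times\Spec k'$ compose to multiplication by an integer prime to $\ell$. Hence (a) is equivalent to
\begin{enumerate}
\item[(a$'$)] $\nu_0(Z_+\wedge\mathsf S)\ge1$ for all $\ell$-subgroups $H$ and smooth $H$-varieties $Z$ over $k'$.
\end{enumerate}

Fix $K\trianglelefteq H$. For a real representation $\alpha'$, the cofiber of $S^{(\alpha')^H}\to S^{\alpha'}$ is built from orbits $H/H'$ with $H'\ne H$. For a representation $W'$ with $(W')^K=0$, the fiber of $S^0\to T^{W'}$ is $(W'\setminus0)_+$, which has no $K$-fixed points. Lemma \ref{lem:kill} therefore gives, for every $K$-gerbe $X$,
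\[
\Theta(X)\wedge\Et_K\wedge\mathsf S\simeq\Theta(X)\wedge\Et_K\wedge S^{-|\alpha^H|}\wedge T^{-W^K}.
\]
Locally on $X$ we may replace $W^K$ by a trivial virtual representation (Lemma \ref{lem:loc}). By Mayer--Vietoris, the inequality in (b) for $(K,H)$ is thus equivalent to
\begin{equation}\label{eq:test}
\nu_0(\Theta(X)\wedge\Et_K\wedge\mathsf S)\ge1\quad\text{for all $K$-gerbes $X$.}
\end{equation}

Pointed motivic $H$-spaces are generated under colimits by the $Z_+$, so (a$'$) implies \eqref{eq:test}. For the converse we induct on $|H|$. By Lemma \ref{lem:dev} it suffices to treat a $K$-gerbe $X$, and we induct on $|K|$. By that lemma again, we know (a$'$) for varieties whose stabilizers are proper subgroups of $K$. Consider the cofiber sequences
\[
X_+\wedge\mathrm E_{K+}\to X_+\to X_+\wedge\Et_K,\qquad
\EE(X\times V_K)_+\wedge\Et_K\to X_+\wedge\Et_K\to\Theta(X)\wedge\Et_K.
\]
The first term of the first sequence is built from varieties induced from proper subgroups of $H$. The first term of the second is built from varieties whose stabilizers are proper subgroups of $K$. Smashing with $\mathsf S$ and using \eqref{eq:test} completes the induction.
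\end{proof}

\section{Deletion and restriction}\label{s:van}

The test objects are colimits of diagrams of gerbes, as we make explicit below. So $D(K,H;w)$ depends only on the diagrams of quotients, and we may assume $G=H$ and $k=k'$. We fix an isomorphism $\mu_\ell\cong\Z/\ell$. The common kernel of the characters in $K^*$ acts trivially on $X$, $V_K$ and $\Et_K$, and dividing by it changes none of $r,d,h$. \emph{In this section and the next, we therefore assume that $K$ is central and elementary abelian.} Then $K^*$ is its full character group.

Let $X$ be a $K$-gerbe with connected quotient $B=X/H$. An equivariant line bundle on $X$ has a \emph{weight}, the character by which $K$ acts on its fibers. Let $P(X)\subseteq K^*$ be the subspace of weights. It contains $U$. It is unchanged by shrinking $X$, because equivariant line bundles extend from invariant open subsets of smooth varieties.

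We use the same letter for a nonzero character and the line it spans in $K^*$. Choose an equivariant bundle $\cV_\psi\neq 0$ on which $K$ acts by $\psi$, by default $X\times V_\psi$, and put $X_\psi=\EE(\cV_\psi)$. For a set $I$ of lines, let $X_I$ be the fiber product of the $X_\psi$, $\psi\in I$, over $X$. It is a colimit of gerbes with stabilizer $\bigcap_{\psi\in I}\ker\psi$. For a set $\cS$ of lines, define
\[
\Theta_\cS(X)=\Th\Bigl(\infty\bigoplus_{\psi\in\cS}\cV_\psi\Bigr).
\]
This is the total cofiber of the cube $I\mapsto X_{I+}$, $I\subseteq\cS$. By Lemma \ref{lem:loc}, adding a second bundle for the same line does not change it. So it is independent of the choices, and it equals $\Theta(X)$ when $\cS$ consists of all lines.

By the same lemma, the cofiber of $\cV_\psi^{\oplus m}\setminus0\to X_\psi$ is the Thom space of $\cV_\psi^{\oplus m}$ over $X_\psi$, and is locally a $T^m$-suspension. This remains true over each $X_I$. In any fixed bidegree we may therefore replace $X_\psi$ by $\cV_\psi^{\oplus m}\setminus0$ with $m$ large, and treat it as a $(\ker\psi)$-gerbe. For $m\geq2$, purity and homotopy invariance show that $X_I\to X$ induces isomorphisms on units and on equivariant Picard groups. In particular $P(X_\psi)$ is the image of $P(X)$ in $(\ker\psi)^*=K^*/\psi$.

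For $\psi\in\cS$, let $\bar\cS$ be the image of $\cS\setminus\{\psi\}$ in $K^*/\psi$. The definitions give a cofiber sequence
\begin{equation}\label{eq:DR}
\Theta_{\bar\cS}(X_\psi)\to\Theta_{\cS\setminus\{\psi\}}(X)\to\Theta_\cS(X).
\end{equation}

\begin{lemma}\label{lem:kun}
Let $\cL$ be an equivariant line bundle of weight $\chi$, with $\cL^{\otimes\ell}$ equivariantly trivial. If $\chi$ is not in the span of $\cS$, then
\[
C^{j,w}(\Theta_{\cS\cup\{\chi\}}(X))\cong\prod_{i\ge1,\ \epsilon\in\{0,1\}}C^{j-2i-\epsilon,w-i}(\Theta_\cS(X)).
\]
The same holds for $H_{\et}$.
\end{lemma}
\begin{proof}
Take $\cV_\chi=\cL$. The trivialization identifies $\EE(\cL)/\mu_\ell$ with $X\times B\mu_\ell$, where $B\mu_\ell$ is the geometric classifying space. For $I\subseteq\cS$, the stabilizer of $X_I$ surjects onto $\mu_\ell$ under $\chi$. Hence
\[
X_{I\cup\{\chi\}}/H=X_I/H\times B\mu_\ell,
\]
naturally in $I$. The reduced motive of $B\mu_\ell$ with $\Z/\ell$-coefficients is $\bigoplus_{i\ge1}\Z/\ell(i)[2i-1]\oplus\Z/\ell(i)[2i]$ \cite[\S6]{Voe1}, and the claim follows.
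\end{proof}

For a subspace $P\subseteq K^*$, let $L_\cS(P)$ be the total complex of the cube $I\mapsto\langle I\rangle\cap P$, with $I\subseteq\cS$ placed in degree $|I|$. We drop the subscript when $\cS$ consists of all lines.

\begin{lemma}\label{lem:low}
Let $\cS\ne\emptyset$.
\begin{enumerate}
\item[(i)] $H^{*,w}(\Theta_\cS(X))=0$ for $w\le0$.
\item[(ii)] The integral weight one cohomology of $\Theta_\cS(X)$ is computed by the complex $L_\cS(P(X))[-2]$, naturally in $X$.
\item[(iii)] If $P\ne0$, then $L(P)\to L(K^*)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
A constant cube has zero total fiber. Part (i) follows because all $X_I/H$ are connected.

For (ii), recall that $\Z(1)=\G_m[-1]$. The varieties $X_I/H$ and $B$ have the same units. The group $\Pic(X_I/H)$ consists of the equivariant line bundles on $X$ with weight in $\langle I\rangle$. So the cone of $R\Gamma(B,\Z(1))\to R\Gamma(X_I/H,\Z(1))$ is the group $\langle I\rangle\cap P(X)$ in degree $2$, functorially in $I$ and $X$. Take total fibers.

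For (iii), choose a line $\chi\subseteq P$. The quotient cube $I\mapsto\langle I\rangle/(\langle I\rangle\cap P)$ is unchanged on adding $\chi$ to $I$, so its total complex is acyclic.
\end{proof}

\begin{proposition}\label{prop:van}
\begin{enumerate}
\item[(i)] If $\cS$ contains $s$ independent lines of $P(X)$, then $\nu_w(\Theta_\cS(X))\ge w+1+s$ for all $w$.
\item[(ii)] If $P(X)\ne0$ and $\cS$ spans $K^*$ and contains a basis of $P(X)$, then $\nu_2(\Theta_\cS(X))\ge r+2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both parts are proved by induction on $|\cS|$, for all $K$ and $X$ at once. By Mayer--Vietoris we may assume that every element of $P(X)$ is the weight of a line bundle with trivial $\ell$th power.

(i) If $|\cS|=s$, apply Lemma \ref{lem:kun} $s$ times. The resulting factors are $C^{j',w-i}(X_+)$ with $i\ge s$ and $j'\le j-2i$. By \eqref{eq:space} they vanish for $j\le w+s$. If $|\cS|>s$, choose $\psi\in\cS$ outside the $s$ given lines. Then $\bar\cS$ contains $s-1$ independent lines of $P(X_\psi)$. The first two terms of \eqref{eq:DR} have $\nu_w\ge w+s$ and $\nu_w\ge w+1+s$ respectively, which gives the bound for the third.

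(ii) Choose a basis $\cS_0\sqcup\cS_1\subseteq\cS$ of $K^*$ such that $\cS_0$ is a basis of $P(X)$. Suppose some $\psi\in\cS$ lies outside this basis. Then the image of $\cS_0$ spans $P(X_\psi)\ne0$, so the hypotheses hold for the first two terms of \eqref{eq:DR}, with ranks $r-1$ and $r$. The bound follows.

It remains to treat $\cS=\cS_0\sqcup\cS_1$. Put $s=|\cS_0|\ge1$ and $t=|\cS_1|$. If $t=0$, use (i). If $t\ge1$, Lemma \ref{lem:kun} expresses $C^{j,2}(\Theta_\cS(X))$ as a product of groups $C^{j',2-i}(\Theta_{\cS_1}(X))$ with $i\ge s$ and $j'\le j-2i$. Since $\langle\cS_1\rangle\cap P(X)=0$, Lemma \ref{lem:low} shows that $\Theta_{\cS_1}(X)$ has no motivic cohomology in weights $\le1$. These groups are therefore \'etale cohomology groups.

We claim that they vanish for $j'<2t$. The map $X\times H/K\to X$ induces a Galois cover on each $X_I/H$. By the Hochschild--Serre spectral sequence it suffices to prove the claim for $X\times H/K$. There every character is the weight of a line bundle with trivial $\ell$th power, and the claim follows from Lemma \ref{lem:kun}. We conclude that $\nu_2\ge2s+2t=2r\ge r+2$.
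\end{proof}

If $K\le N\trianglelefteq H$, then $\Theta_\cS(X)\wedge\Et_N$ is built from the objects $\Theta_\cS(X\times H/H')$ with $H'\supseteq N$, and passing to these covers can only enlarge $P(X)$. Thus the bound in (i) also holds for $\Theta_\cS(X)\wedge\Et_N$. So does the bound in (ii) when $\cS$ consists of all lines.

\section{Brauer classes and nonvanishing}\label{s:non}

We first turn Galois cohomology classes into classes on the test objects. We allow any normal subgroup $N\supseteq K$, so that we can shrink $K$ while keeping $\Et_N$ fixed. The letter $J$ ranges over the maximal subgroups of $H$ containing $N$.

\begin{lemma}\label{lem:class}
Let $X$ be a $K$-gerbe with connected quotient $B$, and put $s=\dim P(X)$. Assume that every element of $P(X)$ is the weight of a line bundle with trivial $\ell$th power. Let $0\ne z\in H^0(B,\cH^n)$ die on every $X/J$, and on $X_\psi/H$ for every $\psi\notin P(X)$. Then
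\[
C^{n,n-1}(\Theta(X)\wedge\Et_N)\ne0\quad\text{if }s=0,\qquad
C^{n+s+1,n}(\Theta(X)\wedge\Et_N)\ne0\quad\text{if }s>0.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:space}, every pointed space has $C^{w,w}=0$. Apply this to the cofiber sequences defining $\Theta_\cS(X)$ and $\Et_N$, one at a time, and use \eqref{eq:bottom}. We find that $C^{w+1,w}(\Theta_\cS(X)\wedge\Et_N)$ is the subgroup of $H^0(B,\cH^{w+1})$ consisting of the classes that die on every $X/J$ and on $X_\psi/H$ for $\psi\in\cS$. This proves the case $s=0$.

Suppose $s>0$. Choose a line $\chi\subseteq P(X)$, so that $X_\chi/H=B\times B\mu_\ell$ as in Lemma \ref{lem:kun}. Let $\cS'$ be the set of all other lines. The sequence \eqref{eq:DR} gives an exact sequence
\begin{equation}\label{eq:bdry}
C^{n+s,n}(\Theta_{\cS'}(X)\wedge\Et_N)\to C^{n+s,n}(\Theta(X_\chi)\wedge\Et_N)\to C^{n+s+1,n}(\Theta(X)\wedge\Et_N),
\end{equation}
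where $\Theta(X_\chi)$ is formed with respect to $\ker\chi$.

Let $s=1$, and let $v\in H^1_{\et}(B\mu_\ell,\Z/\ell)$ be the universal class. The class $z\cup v\in H^0(B\times B\mu_\ell,\cH^{n+1})$ dies wherever $z$ does, so it lies in the middle group of \eqref{eq:bdry}. Its restriction to $B\times\G_m$ along the Kummer torsor has residue $z\ne0$ at the origin. So it is not pulled back from $B$, and it has nonzero image in the last group.

Let $s\ge2$. The gerbe $X_\chi$ and the pullback of $z$ satisfy the hypotheses, with $s-1$ in place of $s$. By induction the middle group of \eqref{eq:bdry} is nonzero. The first group vanishes by Proposition \ref{prop:van}(i), because $\cS'$ still contains a basis of $P(X)$.
\end{proof}

We now construct the classes $z$. Let $N=K\ne H$, and let $X$ be a connected $K$-gerbe. Put $F'=k(X)$ and $F=k(B)$, so that $F'/F$ is Galois with group $H/K$. Pushing out the central extension $H$ of $H/K$ along $\psi$ gives a class $\beta_\psi\in H^2(F,\Z/\ell)\subseteq\Br(F)$, linear in $\psi$. It is the obstruction to the existence of a semilinear $H$-action of weight $\psi$ on a one-dimensional $F'$-vector space. Thus
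\[
P(X)=\{\psi:\beta_\psi=0\}.
\]
Moreover $\beta_\psi$ dies on $X_\psi/H$, where the $H/K$-torsor lifts to the $H/\ker\psi$-torsor $X_\psi$.

We need three known results. Let $\mathcal D$ be a central simple algebra and let $\mathrm{SB}(\mathcal D)$ be its Severi--Brauer variety.
\begin{enumerate}
\item[(K1)] If $\mathcal D$ has center $F$, the kernel of $\Br(F)\to\Br(F(\mathrm{SB}(\mathcal D)))$ is generated by $[\mathcal D]$ \cite{Ami}.
\item[(K2)] Let $\mathcal D$ have center $E$, finite and separable over $F$, and let $Y$ be the Weil restriction of $\mathrm{SB}(\mathcal D)$ to $F$. The kernel of $\Br(F)\to\Br(F(Y))$ is generated by $\mathrm{cor}_{E/F}[\mathcal D]$ \cite[Corollary 2.12]{MT}.
\item[(K3)] Let $\mathcal D$ have center $F$, let $t\in F^\times$, and let $Y$ be the $\mathrm{SL}_1(\mathcal D)$-torsor $\{\mathrm{Nrd}=t\}$. The kernel of $H^3(F,\mathbb Q/\Z(2))\to H^3(F(Y),\mathbb Q/\Z(2))$ is generated by the Rost invariant of $Y$, and hence by $[\mathcal D]\cup(t)$ \cite[Part 2, Theorems 9.10 and 11.5]{GMS}.
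\end{enumerate}
By the Merkurjev--Suslin theorem, $H^3(F,\mu_\ell^{\otimes2})$ injects into $H^3(F,\mathbb Q/\Z(2))$. So (K3) also holds with $\Z/\ell$-coefficients when $\ell[\mathcal D]=0$.

\begin{proposition}\label{prop:generic}
Let $K\ne H$ and $U\subseteq P\subseteq K^*$. There are a connected $K$-gerbe $X$ with $P(X)=P$, a finite nonzero subgroup $\cB\subseteq H^2(F,\Z/\ell)$ containing every $\beta_\psi$, and a nonzero class $\xi\in H^3(F,\Z/\ell)$, such that
\begin{enumerate}
\item[(i)] $\cB$ dies in $(F')^J$ for every maximal subgroup $J\supseteq K$;
\item[(ii)] $\xi\in\beta\cup H^1(F,\Z/\ell)$ for every nonzero $\beta\in\cB$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the free locus $X$ in the regular representation of $H/K$. An equivariant line bundle on $X$ extends to the whole representation, and its fiber at the origin is a character of $H$. Hence $P(X)=U$. We make a sequence of finitely generated regular extensions of $F$, each time replacing $F'$ by the compositum. At the end we choose a smooth model $X$ of $F'$ with free $H/K$-action.

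First pass to the function fields of Severi--Brauer varieties of the $\beta_\psi$ with $\psi\in P$. By (K1), the kernel of $\psi\mapsto\beta_\psi$ becomes $P$. Next adjoin variables $x,y$, and let $\cB$ be spanned by the $\beta_\psi$ and the nonzero class $(x)\cup(y)$.

For each $\beta\in\cB$ and each $J$, put $E=(F')^J$ and pass to the function field of the Weil restriction of a Severi--Brauer variety of $\beta_E$. This makes $\beta$ die in the new $(F')^J$. By (K2) the extension is injective on Brauer groups, since $\mathrm{cor}_{E/F}\beta_E=\ell\beta=0$. We have achieved (i).

Let $\beta_1,\dots,\beta_m$ be a basis of $\cB$. Adjoin variables $t_1,\dots,t_m$, and let $\mathcal T\subseteq H^1(F,\Z/\ell)$ be their span. Taking residues shows that the cup product $\cB\otimes\mathcal T\to H^3(F,\Z/\ell)$ is injective. Define a trace on $\cB\otimes\mathcal T$ by $\beta_i\otimes t_j\mapsto\delta_{ij}$. For each nonzero pure tensor $\beta\otimes t$ of trace zero, pass to the function field of the corresponding torsor in (K3). By (K3), the kernel of $\cB\otimes\mathcal T\to H^3(F,\Z/\ell)$ becomes exactly the span of these tensors.

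This span is the kernel of the trace, since that kernel is spanned by the $\beta_i\otimes t_j$ and the $(\beta_i+\beta_j)\otimes(t_i-t_j)$ for $i\ne j$, where $\mathcal T$ is written additively. All tensors of trace one therefore have the same nonzero image $\xi$. For each nonzero $\beta\in\cB$ there is a $t$ such that $\beta\otimes t$ has trace one, which proves (ii). Since $\xi\ne0$, (ii) shows that $\cB$ still injects into $\Br(F)$. Thus $P(X)=P$.
\end{proof}

After shrinking $X$, these classes are defined on $B$ and the hypothesis on line bundles in Lemma \ref{lem:class} holds.

\section{Comparing motivic and \'etale Bredon cohomology}\label{s:et}

We can now evaluate the numbers introduced in Section \ref{s:iso}.

\begin{proposition}\label{prop:D}
For all $K\trianglelefteq H$ and $w\in\Z$, one has $D(K,H;w)=w+1+e(K,H;w)$.
\end{proposition}
\begin{proof}
Make the reductions of Section \ref{s:van}, and write $D(w)=D(K,H;w)$. By Lemma \ref{lem:kill} we need only consider connected $X$. We have
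\begin{equation}\label{eq:two}
D(w)\ge w+1+d,\qquad D(w+1)\le D(w)+1.
\end{equation}
The first inequality follows from Proposition \ref{prop:van}(i), as $U\subseteq P(X)$. The second follows on replacing $X$ by $X\times\G_m$, since $C^{j,w}(\sE)$ is a summand of $C^{j+1,w+1}(\G_{m+}\wedge\sE)$.

\emph{The case $K=H$.} Here $d=r$ and $\Et_K=S^0$. If $H=1$, then $C^{j,w}=H^{j,w}_{\et}$ for $w<0$. So $D(w)=0$ for $w<0$, and \eqref{eq:two} gives $D(w)=w+1$ for $w\ge0$.

If $H\ne1$, Lemma \ref{lem:class} with $X=\Spec k$ and $z=1$ gives $C^{r+1,0}(\Theta(\Spec k))\ne0$. By \eqref{eq:two}, $D(w)=w+1+r$ for $w\ge0$. For $w\le0$, Lemma \ref{lem:low}(i) identifies $C^{j,w}(\Theta(X))$ with \'etale cohomology, which does not depend on $w$. So $D(w)=r+1$ for $w\le0$. This proves the first two rows of \eqref{eq:table}.

We record two consequences. The \'etale cohomology of $\Theta(\Spec k)$ is first nonzero in degree $r+1$. Over $\C$, the complex points of $\Theta(\Spec\C)$ form a model for $\Et\mathcal P$. Applying this to the group $H/K$, for an arbitrary pair with $K\ne H$, we obtain:
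\begin{equation}\label{eq:top}
\widetilde H^j(\Et_K/H,\F_\ell)\text{ is first nonzero for }j=h+1.
\end{equation}
Next, for $K=H\neq1$ we have $\nu_1(\Theta(\Spec k))\ge r+2$. So the weight one motivic cohomology of $\Theta(\Spec k)$ with $\Z/\ell$-coefficients is also first nonzero in degree $r+1$. By Lemma \ref{lem:low}(ii) it is the cohomology of $L(K^*)[-1]\oplus L(K^*)[-2]$. Hence, for any $r\ge1$:
\begin{equation}\label{eq:L}
H^j(L(K^*))\text{ is first nonzero for }j=r.
\end{equation}

\emph{The case $K\ne H$, weights $w\le0$.} For each $I$, the simplicial variety $(X_I\times\mathrm E_K)/H$ is the \v Cech nerve of an \'etale cover of $X_I/H$. The test object therefore has no \'etale cohomology, and in every weight
\[
C^{j,w}(\Theta(X)\wedge\Et_K)=H^{j+1,w}(\Theta(X)\wedge\Et_K).
\]
This vanishes for $w<0$. By Lemma \ref{lem:low}(i) it also vanishes for $w=0$ if $K\ne1$. If $K=1$ and $w=0$, it equals $\widetilde H^{j+1}(\Et_K/H,\F_\ell)$, because all quotients $X/H'$ are connected. Then $D(0)=h$ by \eqref{eq:top}.

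\emph{The case $1\ne K\ne H$, weight one.} Let $\cM$ be the subsystem of the constant coefficient system $\ul{\F}_\ell$ on $H/K$-orbits defined as follows: $\cM(H/H')=\F_\ell$ if $P(X\times H/H')\ne0$, and $\cM(H/H')=0$ otherwise. By Lemma \ref{lem:low}(ii) and (iii), the integral weight one cohomology of the test object is computed by
\[
L(K^*)[-2]\otimes_{\F_\ell}\widetilde C^*_{H/K}(\Et_K,\cM),
\]
where the second factor is the reduced Bredon cochain complex. Let $j_0$ be the first degree in which that factor has cohomology. By \eqref{eq:L}, the integral cohomology begins in degree $r+2+j_0$, and it is killed by $\ell$. The cohomology with $\Z/\ell$-coefficients begins one degree lower. Hence $\nu_1=r+j_0$.

If $d>0$, then $\cM$ is constant. So $j_0=h+1$ by \eqref{eq:top}, and $D(1)=r+h+1$. Suppose $d=0$. We always have $j_0\ge1$, because the restriction maps of $\cM$ are injective. For the gerbe of Proposition \ref{prop:generic} with $P=0$, the system $\cM$ is zero on $H/H$ and is $\F_\ell$ on all other orbits. Then $\widetilde H^1_{H/K}(\Et_K,\cM)=H^0(\mathrm E_K/H,\F_\ell)\ne0$. So $D(1)=r+1$.

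\emph{The case $K\ne H$, remaining weights.} Apply Lemma \ref{lem:class} to the gerbes of Proposition \ref{prop:generic}, with the following choices. Here $\gamma$ is any nonzero element of $\cB$.
\[
\begin{array}{l|l|l|l}
\text{hypothesis}&P&z&\text{conclusion}\\ \hline
r=0&U&\gamma&D(1)\le2\\
d=0&U&\xi&D(2)\le3\\
d=r>0&U&\gamma&D(2)\le r+3\\
0<d<r&\text{a hyperplane containing }U&\beta_\phi,\ \phi\notin P&D(2)\le r+2\\
d>0&U&\xi&D(3)\le d+4
\end{array}
\]
In each line $z$ dies on every $X/J$, by Proposition \ref{prop:generic}. It is also a multiple of $\beta_\psi$ for every $\psi\notin P$, so it dies on $X_\psi/H$. The matching lower bound is Proposition \ref{prop:van}(ii) in the fourth line, and \eqref{eq:two} in the others. In the first, second and last lines, \eqref{eq:two} then determines $D$ in all higher weights. This accounts for every entry of \eqref{eq:table}.
\end{proof}

\begin{theorem}\label{thm:etale}
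Let $G$ be a finite group, $A$ a finite abelian group, and $k$ a perfect field in which $|G||A|$ is invertible. Let $\alpha$ be a virtual real representation and $W$ a virtual representation over $k$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every smooth $G$-variety $X$ over $k$, the map
\[
H^{\alpha+j}_G(X,\ul A\{W\})\to H^{\alpha+j}_{G,\et}(X,\ul A\{W\})
\]
is bijective for $j\le0$ and injective for $j=1$.
\item[(ii)] $|\alpha^H|+|W^K|\le e(K,H;|W^K|)$ for every prime $\ell$ dividing $|A|$ and every pair $K\trianglelefteq H$ of $\ell$-subgroups of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Gamma^j_A(X)=[X_+,S^{\alpha+j}\wedge T^W\wedge R(C_A)]$. Statement (i) says that $\Gamma^j_A=0$ for $j\le0$. We may assume that $A$ is a nonzero $\ell$-group. For $A=\Z/\ell$ the theorem follows from Propositions \ref{prop:reduce} and \ref{prop:D}.

Short exact sequences of coefficients give long exact sequences of the groups $\Gamma^j$. If $\Gamma^j_{\Z/\ell}=0$ for $j\le0$, the same therefore holds for $A$. Otherwise let $j_0\le0$ be the least degree with $\Gamma^{j_0}_{\Z/\ell}\ne0$. It exists by Proposition \ref{prop:reduce}, applied to $\alpha+j$ with $j\ll0$. Then $\Gamma^{j_0-1}$ vanishes for all $\ell$-groups of coefficients. An inclusion $\Z/\ell\subseteq A$ thus induces an injection $\Gamma^{j_0}_{\Z/\ell}\to\Gamma^{j_0}_A$, and (i) fails.
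\end{proof}

\section{Comparing motivic and topological Bredon cohomology over $\C$}\label{s:C}

Betti realization $\RRe\colon\SH_G(\C)\to\SH_G$ is symmetric monoidal, commutes with the trivial action and underlying spectrum functors, and has a right adjoint $\RRe_*$ \cite[Appendix A]{HVO2}. For every finite $G$ one has $\RRe(\MA)\simeq\mathrm H\ul A$ \cite[Theorem A.29]{HVO2}. The map \eqref{eq:comp} is induced by the unit $\MA\to\RRe_*\mathrm H\ul A$.

\begin{proposition}\label{prop:betti}
There is an equivalence $R(A^{\et})\simeq\RRe_*\mathrm H\ul A$ under $\MA$.
\end{proposition}
\begin{proof}
We may assume $A=\Z/n$. The natural map $(\mathbf MA)^{\triv}\to\MA$ realizes to a map $(\mathrm HA)^{\triv}\to\mathrm H\ul A$. Such maps, like endomorphisms of $\mathrm H\ul A$, are classified by $A$ and are determined by their underlying nonequivariant maps. Ours is an underlying equivalence, by Proposition \ref{prop:gerbe} for the gerbes $G\times Y$. It is therefore a unit multiple of the standard map, which induces $H^*(Z/G,A)\cong H^*_G(Z,\ul A)$ for $G$-complexes $Z$. It follows that on a gerbe $X$, in integer bidegrees, \eqref{eq:comp} is identified with the nonequivariant realization map of $X/G$.

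Let $\tau\in H^{0,1}(\C,\Z/n)$ be a primitive $n$th root of unity. By \eqref{eq:BL} we have $A^{\et}=A[\tau^{-1}]$, so $R(A^{\et})=\MA[\tau^{-1}]$. The realization of $\tau$ is an endomorphism of $\mathrm H\ul A$ that is an underlying equivalence, hence an equivalence. The unit therefore factors through a map $R(A^{\et})\to\RRe_*\mathrm H\ul A$. On a gerbe $X$ this map induces
\[
\colim_iH^{j,w+i}(X/G,A)\to H^j(X(\C)/G,A),
\]
which is bijective by \eqref{eq:BL}. The objects $\Sigma^{j,w}X_+$, with $X$ a gerbe, detect equivalences by Theorem \ref{thm:Bac} and Lemma \ref{lem:dev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\alpha=V-W_\R$, so that $|\alpha^H|=\dim_\R V^H-2\dim_\C W^H$. Proposition \ref{prop:betti} identifies \eqref{eq:comp} with the map of Theorem \ref{thm:etale}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C2}]
For $\ell=2$, the pairs $(K,H)=(1,1)$, $(C_2,C_2)$ and $(1,C_2)$ give conditions (i), (ii) and (iii) respectively. For odd $\ell$ only the pair $(1,1)$ occurs.
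\end{proof}

\end{document}
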